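\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}
\usepackage{mdframed}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}

\title{Expansions of Every Order for Long-Time Filtering of the Lorenz--63 System under Arbitrary Linear Observations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Small-noise expansions give finite-dimensional approximations of the nonlinear filter, but an expansion around one trajectory cannot follow a conditional distribution that splits into several modes. We construct an expansion that can. It propagates a bounded number of polynomial log-densities, which branch and merge at prescribed reset times. We apply it to the Lorenz--63 model with system and observation noise of order $\eps$. For every nonzero observation matrix and every $N$, the expected errors in the conditional distribution, measured in total variation, and in the conditional mean are at most $C(1+t)\eps^N$ for all $t\ge0$. The dimension of the recursion depends on neither $\eps$ nor $t$. Every order of accuracy is therefore attainable on every horizon that is polynomial in $1/\eps$. This includes observation of the third coordinate alone, which is not detectable and for which the recent second-order method of Kurisaki and Takeda failed in all of its reported long runs. The result follows from a general theorem that replaces detectability by a hyperbolicity condition and a crude list of candidate states.
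\end{abstract}

\section{Introduction}

The conditional distribution of a partially observed diffusion solves an infinite-dimensional equation, and it reduces to finitely many statistics only in special cases such as the linear Gaussian one \citep{BC}. When the noise is small, one can look for finite-dimensional recursions that are accurate to a prescribed power of the noise level. For chaotic signals the difficulty is to keep this accuracy over long times with few observed components.

\citet{Picard} showed that the extended Kalman filter approximates the optimal filter under detectability conditions. For partially observed dissipative systems, \citet{SS} bound the long-time distance between the filter and the true state by means of an observer. In both settings a single estimate follows the signal. \citet{FP} treat a one-dimensional signal with a non-injective observation function, using several approximate filters and hypothesis tests.

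Kurisaki \citep{K1,K2,K3} obtains expansions of every order in the system noise, with finite recursions for the coefficients. The remainder bounds hold in probability on a fixed time interval, for drifts with bounded derivatives. \citet{KT} work out the second-order recursion for the Lorenz--63 model and extend it to long times by recentering and redistribution. Their method performs well numerically under full observation. They leave three questions open: why repeated resets preserve accuracy, how to stabilize orders above two, and how to avoid breakdown under scalar observations. With only the third coordinate observed, all 300 of their long second-order runs failed.

In this paper we give a reset scheme that answers these three questions when both noises are small and of comparable size. We expand the logarithm of the unnormalized density. Recentering is then an exact change of base point, and no redistribution is needed. Several expansions run in parallel, and a clustering rule ensures that no signal path is counted twice.

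Several ingredients are classical. The logarithmic transformation and the associated backward diffusion go back to \citet{Mortensen} and \citet{FM}. \citet{BRS} use Taylor truncations of the corresponding deterministic equation as higher-order extended Kalman filters. Running several filters and merging hypotheses with a common recent past are the ideas behind Gaussian sum and generalized pseudo-Bayesian filters \citep{AS,AF}. Deriving exponential estimates from the absence of bounded solutions follows \citet{SaSe}. What we add is a rule that combines these ideas with a provable error of every order, and the verification of its hypotheses for Lorenz--63.

Our contributions are the following.
\begin{enumerate}
\item We prove an error bound $C(1+t)\eps^N$ for the whole conditional distribution, with a recursion of fixed dimension and without detectability (Theorem~\ref{thm:main}).
\item We show that this bound holds for the Lorenz--63 model, without a cutoff, for every nonzero observation matrix (Theorem~\ref{thm:lorenz}).
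\item We show that no expansion concentrated around one reference point can achieve this when only the third coordinate is observed (Proposition~\ref{prop:one}).
\end{enumerate}

Section 2 develops the general theory, Section 3 treats the Lorenz--63 model, and Section 4 discusses the limitations. An algebraic lemma is proved in the appendix.

\section{General theory for the branching expansion of the nonlinear filter}

\subsection{Setting and main result}
Consider
\begin{align}
 dX_t&=a(X_t)\,dt+\eps\,dV_t, & X_0&\sim\mathcal N(x_0,\eps^2P_0),\label{eq:X}\\
 dY_t&=HX_t\,dt+\sigma\,dW_t, & Y_0&=0,\label{eq:Y}
\end{align}
where $a:\R^d\to\R^d$ is smooth, $P_0$ is positive definite, $V$ and $W$ are standard Wiener processes, and $X_0,V,W$ are independent. The ratio $c=\eps^2/\sigma^2>0$ is fixed. We write $\mathcal Y_t$ for the observation filtration, $\pi_t$ for the law of $X_t$ given $\mathcal Y_t$, and $\phi_t$ for the flow of $a$.

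\begin{itemize}
\item[(A1)] There are $x_*\in\R^d$ and $c_0,C_0>0$ with $(x-x_*)\cdot a(x)\le C_0-c_0|x-x_*|^2$ for all $x$.
\end{itemize}
By It\^o's formula, $X$ does not explode and $E|X_t|^2$ is bounded uniformly in $t$ and $\eps\le1$. Fix closed balls $B'\subsetneq B$ centered at $x_*$, so large that $x_0$ and $0$ are interior to $B'$ and $(x-x_*)\cdot a(x)<0$ outside the interior of $B'$. Let $L\ge1$ bound $\|\partial a\|$ on $B$.

\begin{itemize}
\item[(A2)] If $r:\R\to B$ solves $\dot r=a(r)$, then the only bounded solution of $\dot\xi=\partial a(r)\xi$ on $\R$ with $H\xi\equiv0$ is $\xi=0$.
\item[(A3)] There are $K\in\mathbb N$, $\alpha\in(0,1/4]$ and, for $t\ge1$ and small $\eps$, a $\mathcal Y_t$-measurable ordered list $\mathcal C_t\subset B$ of at most $K$ points such that, for every $M$,
\[
 P\bigl(\dist(X_t,\mathcal C_t)>\eps^\alpha\bigr)\le C_M(1+t)\eps^M .
\]
\end{itemize}
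Assumption (A2) allows unobserved directions to be unstable. Assumption (A3) asks only for a rough location of the signal, up to finitely many alternatives.

\begin{theorem}\label{thm:main}
Assume \textup{(A1)--(A3)} and let $N\in\mathbb N$. There are integers $n,m$ and constants $C,\eps_0>0$ such that the output $\widehat\pi_t$ of the algorithm in Section~\ref{sec:alg} and its mean $\widehat X_t$ satisfy
\begin{equation}\label{eq:main}
 E\,d_{\rm TV}(\pi_t,\widehat\pi_t)+E\bigl|E[X_t|\mathcal Y_t]-\widehat X_t\bigr|\le C(1+t)\eps^N
\end{equation}
for all $t\ge0$ and $0<\eps\le\eps_0$. The algorithm stores at most $K2^{K(m+1)}$ polynomials of degree at most $n$.
\end{theorem}

Throughout, $\eps$ is sufficiently small. The constants $C$ and $\gamma>0$ may change from line to line and may depend on $n$, but not on $\eps$, $t$, $m$ or the observations. Let $\Omega_t$ be the event that $|X_0-x_0|\le\eps^{1/2}$ and that the increments of $\eps V$ and $\eps W$ over subintervals of $[0,t]$ of length at most one have norm at most $\eps^{1/2}$. The Gaussian maximal inequality gives
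\begin{equation}\label{eq:omega}
 P(\Omega_t^c)\le C(1+t)e^{-1/(C\eps)}.
\end{equation}
The set $\phi_1(B')$ is compact in the interior of $B'$. Gronwall's inequality and induction over unit intervals therefore show that $X$ stays in $B$ up to time $t$ on $\Omega_t$. On this event, for $x\in B$ and $s\le s'\le t$,
\begin{equation}\label{eq:gronwall}
 |X_{s'}-\phi_{s'-s}(x)|\le e^{L(s'-s)}\bigl\{|X_s-x|+(1+s'-s)\eps^{1/2}\bigr\}.
\end{equation}

\subsection{The recursion and its resets}\label{sec:alg}
Set
\[
 \theta=\eps^{\alpha/6},\qquad \delta=\theta^4,\qquad \ell=L^{-1}\log(1/\theta),\qquad t_k=k\ell,\qquad \mathcal C_0=\{x_0\}.
\]
Then $e^{L\ell}=\theta^{-1}$ and $\eps^{1/2}\le\theta^{12}$, and we may assume $\ell\ge1$.

\paragraph{Tracks}
For $p\in\mathcal C_{t_k}$ and $t\in[t_k,t_{k+1}]$, define
\[
 r^p_t=\phi_{t-t_k}(p),\qquad g^p_t=cH^\top\Bigl(Y_t-Y_{t_k}-\int_{t_k}^tHr^p_s\,ds\Bigr).
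\]
We call $p$ \emph{alive} at $t$ if $|g^p_s|\le\delta$ for all $s\in[t_k,t]$. For $p'\in\mathcal C_{t_{k+1}}$ we write $p\to p'$ if $p$ is alive at $t_{k+1}$ and $|r^p_{t_{k+1}}-p'|\le\delta$. A \emph{track} at time $t\in[t_k,t_{k+1})$ is a chain $p_0\to\dots\to p_k$ with $p_k$ alive at $t$. Its reference path is $r_s=r^{p_j}_s$ on $[t_j,t_{j+1})$, and $g_s$ is defined in the same way.

\paragraph{The equation for the log-density}
Let $\mathcal T_r$ take the Taylor polynomial of degree $n\ge2$ at $r$, and put
\[
 \mathcal F(S)=-a\cdot\nabla S-\tfrac12|\nabla S|^2+\tfrac{\eps^2}2\Delta S+\eps^2\dv a+\tfrac c2|Hx|^2 .
\]
The polynomial of a track is the solution of
\begin{equation}\label{eq:S}
 dS_t(x)=\mathcal T_{r_t}[\mathcal F(S_t)](x)\,dt-c\,Hx\cdot dY_t,\qquad
 S_0(x)=\tfrac12(x-x_0)^\top P_0^{-1}(x-x_0).
\end{equation}
Without $\mathcal T_{r_t}$, this would be the Zakai equation for $e^{-S_t/\eps^2}$. With it, \eqref{eq:S} is a closed system for $\binom{n+d}{d}$ coefficients. At a reset only the base point changes, and $S_t$ is continuous in $t$.

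\paragraph{Histories}
For $\Gamma\subset\mathcal C_{t_k}$, let $\Gamma^+$ be the set of $p'$ with $p\to p'$ for some $p\in\Gamma$. The \emph{clusters} of $\Gamma^+$ are the connected components of the graph that joins its points at distance at most $\theta^3$. A \emph{history} is a sequence $\boldsymbol\Gamma=(\Gamma_0,\dots,\Gamma_k)$ in which $\Gamma_0=\{x_0\}$ and each $\Gamma_{j+1}$ is a cluster of $\Gamma_j^+$. The \emph{parent} of $p'\in\Gamma_{j+1}$ is the first $p\in\Gamma_j$ with $p\to p'$. Following parents back from an alive point $p\in\Gamma_k$ gives a track, whose polynomial we denote by $S^{\boldsymbol\Gamma,p}$.

Finally, let $D_t(\Gamma_k,p)$ be the set of $x$ for which $p$ is the first point of $\Gamma_k$ that is alive at $t$ and satisfies $|x-r_t^p|\le\delta$. For fixed $\Gamma_k$ these sets are disjoint.

\begin{mdframed}
\textbf{Branching algorithm.}
On $[t_k,t_{k+1})$, store the \emph{words} $w=(\Gamma_{\max(k-m,0)},\dots,\Gamma_k)$ that end a history, as sets of list indices. For each word and each alive $p\in\Gamma_k$, store one polynomial $\widehat S^{w,p}$. Start from $S_0$.

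\smallskip\noindent\textbf{1. Propagation.} Evolve $\widehat S^{w,p}$ by \eqref{eq:S} with $r=r^p$. Discard it when $p$ ceases to be alive.

\smallskip\noindent\textbf{2. Branching.} At $t_{k+1}$, extend each word $w$ by each cluster $\Gamma_{k+1}$ of $\Gamma_k^+$. Give each $p'\in\Gamma_{k+1}$ a copy of $\widehat S^{w,p}$, where $p$ is its parent.

\smallskip\noindent\textbf{3. Merging.} Shorten the words to their last $m+1$ entries. If $S^1,\dots,S^j$ now carry the same label $(w',p')$, replace them by $S^1+\text{const}$, with the constant chosen so that
\[
 e^{-\widehat S^{w',p'}(p')/\eps^2}=\sum_{i=1}^je^{-S^i(p')/\eps^2}.
\]

\noindent\textbf{Output.} Let $\widehat\pi_t$ be the normalization of
\[
 \widehat\rho_t(dx)=\sum_w\sum_{p\in\Gamma_k}1_{D_t(\Gamma_k,p)}(x)\,e^{-\widehat S_t^{w,p}(x)/\eps^2}dx ,
\]
or the point mass at $x_0$ if $\widehat\rho_t=0$.
\end{mdframed}

There are at most $K2^{K(m+1)}$ labels $(w,p)$. Besides the polynomials and the generator of the lists, the only continuous variables are the at most $K$ pairs $(r^p,g^p)$.

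\subsection{Stability of the coefficients}
Fix a track and write $A_t=\partial a(r_t)$. Let
\begin{equation}\label{eq:ric}
 \dot\Lambda=-A^\top\Lambda-\Lambda A-\Lambda^2+cH^\top H,\qquad \Lambda_0=P_0^{-1}.
\end{equation}
For $s\le t$, let $\Psi(s,t)$ be the matrix that maps $\xi_t$ to $\xi_s$ for solutions of $\dot\xi=(A+\Lambda)\xi$. Without detectability, the Kalman covariance $\Lambda^{-1}$ may be unbounded. The next lemma avoids it.

\begin{lemma}\label{lem:ric}
Along every track, $0\le\Lambda_t\le CI$ and $\|\Psi(s,t)\|\le Ce^{-\gamma(t-s)}$.
\end{lemma}

\begin{proof}
Write $e_s=|\dot\xi_s-A_s\xi_s|^2+c|H\xi_s|^2$. If $\dot\xi=(A+\Lambda)\xi$, then \eqref{eq:ric} gives $\frac d{ds}(\xi^\top\Lambda\xi)=e_s$, so
\begin{equation}\label{eq:energy}
 \xi_t^\top\Lambda_t\xi_t=\xi_0^\top P_0^{-1}\xi_0+\int_0^te_s\,ds .
\end{equation}
Hence $\Lambda\ge0$. Its largest eigenvalue satisfies $\dot\lambda\le2L\lambda-\lambda^2+c\|H\|^2$ almost everywhere, and so is bounded.

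We claim that there is an integer $J$ with the following property. Suppose $r:[-J,J]\to B$ solves $\dot r=a(r)$ except for jumps of size at most $1/J$ at times at least one apart. Then every $\xi\in H^1([-J,J];\R^d)$ satisfies
\begin{equation}\label{eq:window}
 |\xi_0|\le\tfrac14\sup_{|s|\le J}|\xi_s|+J\Bigl(\int_{-J}^Je_s\,ds\Bigr)^{1/2}.
\end{equation}
Otherwise, for every $J$ there are $r^J,\xi^J$ with $|\xi^J_0|=1$, $\sup|\xi^J|\le4$ and $\int e_s\,ds\le J^{-2}$. Along a subsequence, $r^J$ converges locally uniformly to a complete orbit in $B$. The $\xi^J$ are bounded in $H^1_{\rm loc}$, so a further subsequence converges locally uniformly. The limit is a nonzero bounded solution of the variational equation with $H\xi\equiv0$, contrary to (A2).

Once $\delta\le1/J$, \eqref{eq:window} applies to every window of a track. Let $\xi$ solve $\dot\xi=(A+\Lambda)\xi$ on $[0,t]$. Put $I=\lfloor t/J\rfloor$, and let $M_i$ be the supremum of $|\xi|$ on $[iJ,(i+1)J]\cap[0,t]$. For $1\le i\le I-2$,
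\[
 M_i\le\tfrac14(M_{i-1}+M_i+M_{i+1})+J\Bigl(\int_{(i-1)J}^{(i+2)J}e_s\,ds\Bigr)^{1/2}.
\]
By \eqref{eq:energy}, $|\xi_0|^2+\int_0^te_s\,ds\le C|\xi_t|^2$. Since $A+\Lambda$ is bounded, the first block and the last two blocks satisfy $M_i\le C|\xi_t|$. Taking Euclidean norms over $i$ gives $\|M\|\le\frac34\|M\|+C|\xi_t|$.

Thus $F(t)=\int_0^t|\xi_s|^2ds$ satisfies $F(t)\le C|\xi_t|^2=CF'(t)$ for every $t$. It follows that $F(s)\le Ce^{-(t-s)/C}|\xi_t|^2$ for $s\le t$. For $s\le t-1$ we conclude from $|\xi_s|^2\le CF(s+1)$. For $s>t-1$ the bound is immediate.
\end{proof}

\begin{lemma}\label{lem:coef}
\textup{(i)} Along every track, \eqref{eq:S} does not explode, the nonconstant coefficients of $S_t(r_t+\cdot)$ are bounded by $C$, and
\begin{equation}\label{eq:grad}
 |\nabla S_t(r_t+\xi)-\Lambda_t\xi|\le C(\delta+|\xi|^2)\qquad(|\xi|\le1).
\end{equation}
\textup{(ii)} If two tracks with polynomials $S,S'$ end in the same points $p_j,\dots,p_k$, then $S_t(x)-S_t'(x)$ has oscillation at most $Ce^{-\gamma(k-j)\ell}$ on
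\[
 \mathcal U(p_k)=\bigl\{(t,x):t\in[t_k,t_{k+1}],\ p_k\text{ is alive at }t,\ |x-r_t^{p_k}|\le1\bigr\}.
\]
\end{lemma}

\begin{proof}
Let $\Pi$ retain the Taylor terms in $\xi$ of degrees $1,\dots,n$, and fix a norm on the space of such polynomials. Put
\[
 f_t(\xi)=a(r_t+\xi)-a(r_t),\qquad u_t(\xi)=S_t(r_t+\xi)-S_t(r_t)+g_t\cdot\xi .
\]
The terms in $dY$ cancel, and between resets $\dot u=G_t(u)+R_t(u)$, where
\begin{align*}
 G_t(u)&=\Pi\bigl[-f_t\cdot\nabla u-\tfrac12|\nabla u|^2+\tfrac c2|H\xi|^2\bigr],\\
 R_t(u)&=\Pi\bigl[g_t\cdot(f_t+\nabla u)+\tfrac{\eps^2}2\Delta u+\eps^2\dv a(r_t+\xi)\bigr].
\end{align*}
At a reset where $r$ jumps by $y$, the new value of $u$ is $u(\xi+y)-u(y)-g_{t-}\cdot\xi$. Since $|y|,|g|,\eps^2\le\delta$, both $R_t(u)$ and the jump of $u$ are affine in $u$ with coefficients of size $O(\delta)$.

(i) Let $\bar u$ be the continuous solution of $\dot{\bar u}=G_t(\bar u)$ with $\bar u_0=u_0$, and denote homogeneous parts by superscripts. Then $\bar u^{(1)}=0$ and $\bar u^{(2)}=\frac12\xi^\top\Lambda\xi$. For $i\ge3$,
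\begin{equation}\label{eq:tri}
 \partial_t\bar u^{(i)}=-\bigl((A+\Lambda)\xi\bigr)\cdot\nabla\bar u^{(i)}+Q_{i,t}(\bar u^{(2)},\dots,\bar u^{(i-1)}),
\end{equation}
where $Q_{i,t}$ is a polynomial map with bounded coefficients. The propagator of the homogeneous equation is $v\mapsto v(\Psi(s,t)\,\cdot)$. By Lemma~\ref{lem:ric} it decays exponentially in every degree $i\ge1$. Induction on $i$ shows that $\bar u$ is bounded.

The linearization of $G_t$ at $\bar u_t$ is $v\mapsto-\Pi[(f_t+\nabla\bar u_t)\cdot\nabla v]$. It is bounded and triangular in the degree, with the same diagonal blocks. Its propagator is therefore bounded by $Ce^{-\gamma(t-s)}$. Resets are at least one unit apart, so variation of constants for $v=u-\bar u$ gives
\[
 |v_t|\le C\delta+C\sup_{s<t}\bigl(\delta|v_s|+|v_s|^2\bigr).
\]
As long as $|v|\le\delta^{1/2}$, this yields $|v|\le C\delta$. That bound therefore persists for all times, which proves (i).

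(ii) From $t_j$ on, the two tracks have the same $f$ and $g$, and
\[
 \tfrac d{dt}(\Lambda-\Lambda')=-(A+\Lambda)^\top(\Lambda-\Lambda')-(\Lambda-\Lambda')(A+\Lambda').
\]
Lemma~\ref{lem:ric} shows that $\Lambda-\Lambda'$ decays exponentially. Induction in \eqref{eq:tri} then gives $|\bar u_t-\bar u'_t|\le Ce^{-\gamma(t-t_j)}$.

Because $G_t$ is quadratic, $G_t(u)-G_t(u')=\partial G_t(\frac{u+u'}2)(u-u')$. Hence $v=u-u'$ solves a homogeneous linear equation. Its generator differs from $\partial G_t(\bar u_t)$ by $O(\delta+e^{-\gamma(t-t_j)})$, and its jumps are $O(\delta|v|)$. Gronwall's inequality gives $|v_t|\le Ce^{-(\gamma-C\delta)(t-t_j)}$. This controls the nonconstant coefficients of $(S_t-S'_t)(r_t+\cdot)$. By \eqref{eq:S}, the time derivative of $(S_t-S'_t)(r_t)$ on $(t_k,t_{k+1})$ is also bounded by $C|v_t|$. Integrating, and decreasing $\gamma$, proves (ii).
\end{proof}

\subsection{The Kallianpur--Striebel formula near a track}
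Freeze the observation path, so that the tracks are deterministic. Let $\mathsf M_t$ be the law of the signal on $C([0,t];\R^d)$ with initial measure $e^{-S_0/\eps^2}dx$, weighted by
\[
 \exp\Bigl(\frac c{\eps^2}\int_0^tH\omega_s\cdot dY_s-\frac c{2\eps^2}\int_0^t|H\omega_s|^2ds\Bigr).
\]
Here $\int_0^t H\omega\cdot dY$ means $H\omega_t\cdot Y_t-\int_0^t Y\cdot H\,d\omega$. By the Kallianpur--Striebel formula \citep{BC}, for almost every $Y$ the normalization of $\mathsf M_t$ is the conditional law of the signal path. For a track, let $\mathsf T_R$ be the tube $\{\omega:\sup_{s\le t}|\omega_s-r_s|\le R\}$.

\begin{lemma}\label{lem:tube}
Let $1+t\le\eps^{-N}$ and $\theta^3/2\le R\le\theta$. For every track and every Borel set $D\subset\{x:|x-r_t|\le\delta\}$,
\[
 e^{-\eta}\int_De^{-S_t/\eps^2}dx\le\mathsf M_t\bigl(\mathsf T_R\cap\{\omega_t\in D\}\bigr)\le e^{\eta}\int_De^{-S_t/\eps^2}dx,
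 \qquad \eta=C(1+t)\frac{\theta^{n+1}}{\eps^2}.
\]
\end{lemma}

\begin{proof}
Put $\bar a_s=a+\nabla S_s$. Only paths in the tube matter, so we may cut off $a$ and $\bar a$ outside a large ball. Let $\mathsf Q_x$ be the law of the path $\omega$ whose reversal $\check\omega_s=\omega_{t-s}$ solves
\[
 d\check\omega_s=-\bar a_{t-s}(\check\omega_s)\,ds+\eps\,d\check V_s,\qquad\check\omega_0=x,
\]
where $\check V$ is a Wiener process. Set $\mathsf Q=\int\mathsf Q_x\,e^{-S_t(x)/\eps^2}dx$.

Let $\mathsf W$ be the law of $\eps$ times a Wiener process started from Lebesgue measure. It is invariant under time reversal. Girsanov's theorem, written with Stratonovich integrals, gives on the tube
\begin{align*}
 \eps^2\log\frac{d\mathsf M_t}{d\mathsf W}&=-S_0(\omega_0)+\int a\circ d\omega-\frac12\int\bigl(|a|^2+\eps^2\dv a+c|H\omega|^2\bigr)ds+c\int H\omega\cdot dY,\\
 \eps^2\log\frac{d\mathsf Q}{d\mathsf W}&=-S_t(\omega_t)+\int\bar a\circ d\omega-\frac12\int\bigl(|\bar a|^2-\eps^2\dv\bar a\bigr)ds .
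\end{align*}
The only part of $\bar a_s$ that is not piecewise $C^1$ in time is $-cH^\top Y_s$. It is deterministic and independent of $x$, so it contributes an ordinary Wiener integral. The chain rule applied to $S_s(x)+cHx\cdot Y_s$ gives
\[
 S_t(\omega_t)-S_0(\omega_0)-\int\nabla S\circ d\omega=\int\mathcal T_{r_s}[\mathcal F(S_s)](\omega_s)\,ds-c\int H\omega\cdot dY .
\]
Subtracting the two densities, we obtain
\begin{equation}\label{eq:ratio}
 \eps^2\log\frac{d\mathsf M_t}{d\mathsf Q}=\int_0^t\bigl\{\mathcal T_{r_s}[\mathcal F(S_s)]-\mathcal F(S_s)\bigr\}(\omega_s)\,ds .
\end{equation}
By Lemma~\ref{lem:coef}(i) and Taylor's theorem, the right-hand side has absolute value at most $Ct\theta^{n+1}$ on $\mathsf T_R$. This proves the upper bound.

For the lower bound we estimate $\mathsf Q_x(\mathsf T_R)$ for $|x-r_t|\le\delta$. By \eqref{eq:grad}, $\xi_s=\omega_s-r_s$ solves, backward from $|\xi_t|\le\delta$, an equation with drift $(A+\Lambda)\xi+O(\delta+|\xi|^2)$, additive noise, and jumps of size at most $\delta$ at the resets. Suppose that the increments of $\eps\check V$ over intervals of length at most one are bounded by $\eps^{1/2}$. Integration by parts on each unit interval and Lemma~\ref{lem:ric} bound the convolution of $\Psi$ with the noise by $C\eps^{1/2}\le C\delta$. Variation of constants then gives
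\[
 |\xi_s|\le C\delta+C\sup_{s<s'\le t}|\xi_{s'}|^2
\]
until $\xi$ leaves the unit ball. As in Lemma~\ref{lem:coef}, it follows that $|\xi_s|\le C\delta\le\theta^3/2$ on $[0,t]$. Thus $\mathsf Q_x(\mathsf T_R)\ge1-C(1+t)e^{-1/(C\eps)}$. Since $1+t\le\eps^{-N}$, this factor can be absorbed into $e^{-\eta}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Choose $n\ge6(N+2)/\alpha$. Then, with $\gamma$ from Lemma~\ref{lem:coef}, choose $m\ge6L(N+2)/(\alpha\gamma)$. These choices give
\begin{equation}\label{eq:choice}
 \theta^{n+1}\le\eps^{N+2},\qquad e^{-\gamma m\ell}\le\eps^{N+2}.
\end{equation}
Since $\widehat X_t$ and $E|X_t|$ are bounded, we may assume $1+t\le\eps^{-N}$. Let $t\in[t_k,t_{k+1})$, and note that $k\le t$.

\paragraph{Step 1: the signal follows a track}
Let $\mathsf G_t$ be the union of the tubes $\mathsf T_\delta$ over all tracks at time $t$. Suppose that $\Omega_t$ occurs and that for each $j\le k$ there is $p_j\in\mathcal C_{t_j}$ within $\eps^\alpha=\theta^6$ of $X_{t_j}$. By \eqref{eq:gronwall}, for $s\in[t_j,t_{j+1}]\cap[0,t]$,
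\[
 |X_s-r_s^{p_j}|\le2\theta^5,\qquad |g_s^{p_j}|\le C(1+\ell)\theta^5\le\delta .
\]
Also $|r^{p_j}_{t_{j+1}}-p_{j+1}|\le3\theta^5\le\delta$ for $j<k$. So the $p_j$ form a track, and $X\in\mathsf G_t$. By \eqref{eq:omega} and (A3) with $M=2N$,
\begin{equation}\label{eq:good}
 P(X\notin\mathsf G_t)\le C(1+t)\eps^N .
\end{equation}

\paragraph{Step 2: histories count each path once}
Let $\rho_t$ be the law of $\omega_t$ under $\mathsf M_t$, and let $\rho_t^{\mathsf G}$ be its law under the restriction of $\mathsf M_t$ to $\mathsf G_t$. Define the unmerged approximation
\[
 \widetilde\rho_t(dx)=\sum_{\boldsymbol\Gamma}\sum_{p\in\Gamma_k}1_{D_t(\Gamma_k,p)}(x)\,e^{-S_t^{\boldsymbol\Gamma,p}(x)/\eps^2}dx .
\]
We claim that, as measures,
\begin{equation}\label{eq:sandwich}
 e^{-\eta}\rho_t^{\mathsf G}\le\widetilde\rho_t\le e^{\eta}\rho_t .
\end{equation}
Let $\mathsf A_R(\boldsymbol\Gamma,p)$ be the set of paths that lie in the tube of radius $R$ around the track of $(\boldsymbol\Gamma,p)$ and end in $D_t(\Gamma_k,p)$.

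Take $\omega\in\mathsf G_t$, within $\delta$ of a track $p_0\to\dots\to p_k$. By induction on $j$, there is a history with $p_j\in\Gamma_j$ for all $j$. Moreover, $\omega_t\in D_t(\Gamma_k,p)$ for some alive $p\in\Gamma_k$. Clusters have diameter at most $K\theta^3$, so the given track and the track of $(\boldsymbol\Gamma,p)$ stay within $K\theta^3e^{L\ell}=K\theta^2$ of each other. As $K\theta^2+\delta\le\theta$, the sets $\mathsf A_\theta(\boldsymbol\Gamma,p)$ cover $\mathsf G_t$. The upper bound in Lemma~\ref{lem:tube} gives the first inequality in \eqref{eq:sandwich}.

On the other hand, the sets $\mathsf A_{\theta^3/2}(\boldsymbol\Gamma,p)$ are pairwise disjoint. For equal histories, the endpoint sets are disjoint. Two different histories first differ at an index $j$ where $\Gamma_j$ and $\Gamma_j'$ are different clusters of the same set, so their tracks are more than $\theta^3$ apart at time $t_j$. The lower bound in Lemma~\ref{lem:tube} gives the second inequality.

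\paragraph{Step 3: the merging error}
Define
\[
 \chi^{w,p}(t,x)=\log\sum_{\boldsymbol\Gamma\text{ ending in }w}\exp\Bigl(-\frac{S^{\boldsymbol\Gamma,p}_t(x)-\widehat S^{w,p}_t(x)}{\eps^2}\Bigr).
\]
For $k\le m$ no merging has occurred, and $\chi^{w,p}=0$. Let $k>m$. Since $\mathcal F$ ignores additive constants, $\widehat S^{w,p}$ differs by a constant from $S^{\boldsymbol\Gamma,p}$ for one history ending in $w$. By the parent rule, the tracks of all these histories share their last $m+1$ points. Lemma~\ref{lem:coef}(ii) and \eqref{eq:choice} show that $\chi^{w,p}$ has oscillation at most $\zeta=C\eps^N$ on $\mathcal U(p)$.

We show by induction on $k$ that $|\chi^{w,p}|\le k\zeta$ on $\mathcal U(p)$. Consider a new label $(w',p')$ at time $t_{k+1}$. The histories ending in $w'$ are exactly the extensions of the histories ending in the words $w$ that were merged to form $w'$. By the merging rule, $\exp\chi^{w',p'}(t_{k+1},p')$ is a convex combination of the numbers $\exp\chi^{w,p}(t_{k+1},p')$, where $p$ is the parent of $p'$. Since $(t_{k+1},p')\in\mathcal U(p)$, we get $|\chi^{w',p'}(t_{k+1},p')|\le k\zeta$. The oscillation bound completes the induction. Therefore
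\[
 e^{-k\zeta}\widetilde\rho_t\le\widehat\rho_t\le e^{k\zeta}\widetilde\rho_t .
\]

\paragraph{Step 4: normalization}
Put $\kappa=\eta+k\zeta\le C(1+t)\eps^N$. Steps 2 and 3 give $e^{-\kappa}\rho^{\mathsf G}_t\le\widehat\rho_t\le e^\kappa\rho_t$. Hence both $\pi_t$ and $\widehat\pi_t$ dominate $e^{-2\kappa}\rho_t^{\mathsf G}/\rho_t(\R^d)$, and
\[
 d_{\rm TV}(\pi_t,\widehat\pi_t)\le2\kappa+P(X\notin\mathsf G_t\,|\,\mathcal Y_t).
\]
Taking expectations and using \eqref{eq:good} gives the first bound in \eqref{eq:main}. The measure $\widehat\pi_t$ is supported within distance one of $B$, so the error in the mean is at most
\[
 C\,d_{\rm TV}(\pi_t,\widehat\pi_t)+E\bigl[|X_t|1_{\{X_t\notin B\}}\,\big|\,\mathcal Y_t\bigr].
\]
The Cauchy--Schwarz inequality and \eqref{eq:omega} bound the expectation of the last term. \qed

\begin{remark}\label{rem:fixed}
On a fixed interval $[0,T]$, only (A1) is needed. Take $\alpha=1/4$. For small $\eps$ we have $\ell>T$, so there is one polynomial and no reset. Lemma~\ref{lem:ric} holds with a constant depending on $T$, because $A+\Lambda$ is bounded. The rest of the proof uses only an upper bound on $c$, since the noise in $g$ is $\sqrt c\,\eps H^\top W$. Thus \eqref{eq:main} holds on $[0,T]$ for any $H$, uniformly over $\sigma\ge\sigma_0\eps$ with $\sigma_0>0$ fixed. This includes the fixed-$\sigma$ regime of \citep{KT}, with a nondegenerate Gaussian initial state.
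\end{remark}

\section{Application to the Lorenz--63 model}
Let $d=3$, $b=8/3$, and
\[
 a(x)=\bigl(10(x_2-x_1),\ x_1(28-x_3)-x_2,\ x_1x_2-bx_3\bigr)^\top .
\]

\begin{theorem}\label{thm:lorenz}
For every nonzero observation matrix $H$, every $x_0$, every positive definite $P_0$ and every $c>0$, assumptions \textup{(A1)--(A3)} hold. The list $\mathcal C_t$ is computed from $\phi_t(x_0)$ and a fixed number of samples of $Y$ in $[t-1,t]$. Consequently, for every $N$, the bound \eqref{eq:main} is attained by a recursion whose dimension is independent of $\eps$ and $t$.
\end{theorem}

Here the propagation step has the following explicit form. Write $S_t(r_t+\xi)=\sum_{j=0}^nS_t^{(j)}(\xi)$ in homogeneous parts, with $S^{(j)}=0$ for other $j$.
\begin{mdframed}
\begin{align*}
 dS^{(j)}=\Bigl\{&-(A_t\xi)\cdot\nabla S^{(j)}-\xi_1(\xi_2\partial_3-\xi_3\partial_2)S^{(j-1)}\\
 &-\frac12\sum_{i=1}^{j+1}\nabla S^{(i)}\cdot\nabla S^{(j+2-i)}+\frac{\eps^2}2\Delta S^{(j+2)}\Bigr\}dt+dF^{(j)},
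\end{align*}
where $dF^{(j)}=0$ for $j\ge3$, and
\begin{gather*}
 dF^{(0)}=\bigl(\tfrac c2|Hr_t|^2-\tfrac{41}3\eps^2\bigr)dt-cHr_t\cdot dY_t,\\
 dF^{(1)}=-cH\xi\cdot(dY_t-Hr_t\,dt),\qquad dF^{(2)}=\tfrac c2|H\xi|^2dt .
\end{gather*}
\end{mdframed}

\subsection{Observability of a linear output}
Fix a nonzero row $h$ of $H$. Put $\mathcal L=a\cdot\nabla$ and $o_j=\mathcal L^j(h\cdot x)$. Let $\Sigma\subset\mathbb C^3$ be the set where the gradients $\nabla o_j$, $j\ge0$, do not span $\mathbb C^3$. By Hilbert's basis theorem, there is $q\ge2$ such that the indices $j\le q$ already define $\Sigma$. Write $\mathcal O=(o_0,\dots,o_q)$. Let $\mathcal Z$ be the $x_3$-axis. The equilibria of $a$ are $0$ and $e_\pm=(\pm\sqrt{72},\pm\sqrt{72},27)$.

\begin{proposition}\label{prop:obs}
$\Sigma\subset\mathcal Z\cup\{e_+,e_-\}$.
\end{proposition}

\begin{proof}
We have $h\cdot\partial\phi_t(x)\xi=\sum_jt^j\,\nabla o_j(x)\cdot\xi/j!$. So $x\in\Sigma$ exactly when this function of $t$ vanishes identically for some $\xi\ne0$. Hence the local complex flow preserves $\Sigma$, and so it preserves each irreducible component. We consider the possible dimensions of a component.

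\emph{Dimension three.} Give $x_1,x_2,x_3$ the weights $1,2,2$. The part of $\mathcal L$ that raises the weight is $\mathcal L_1=10x_2\partial_1-x_1x_3\partial_2+x_1x_2\partial_3$. It suffices to show that the top-weight parts of $o_0,o_1,o_2$ have a nonzero Jacobian. If $h_2=h_3=0$, these parts are $h_1(x_1,10x_2,-10x_1x_3)$, and the claim is clear. Otherwise put $v=h_2x_2+h_3x_3$ and $w=h_3x_2-h_2x_3$. The top-weight parts are then
\[
 v,\qquad x_1w,\qquad 10x_2w-x_1^2v .
\]
In the linear coordinates $(v,x_1,w)$, their Jacobian equals $2x_1^2v$ on $\{w=0\}$. So $\Sigma\ne\mathbb C^3$.

\emph{Dimension two.} Such a component is the zero set of an irreducible polynomial $f$ that divides $\mathcal Lf$. Then $f\bar f$ is a nonconstant real polynomial with the same divisibility property, that is, a Darboux polynomial. Llibre and Zhang \citep{LZ} classified these for the Lorenz system with Prandtl number $s\ne0$; see also \citep{SD}. In each of their six parameter families, $b\in\{1,\,2s,\,6s-2\}$. This fails for $s=10$ and $b=8/3$.

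\emph{Dimensions one and zero.} By Lemma~\ref{lem:curve}, an invariant curve is $\mathcal Z$. An invariant point is an equilibrium.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lorenz}}
\paragraph{Assumption (A1)}
With $x_*=(0,0,38)$, we have $(x-x_*)\cdot a(x)=-10x_1^2-x_2^2-bx_3(x_3-38)$, which gives (A1).

\paragraph{Assumption (A2)}
Suppose a complete orbit in $B$ carries a nonzero solution with $H\xi\equiv0$. Differentiating $h\cdot\xi_t=0$ repeatedly shows that the orbit lies in $\Sigma$. On $\mathcal Z$ the flow is $\dot x_3=-bx_3$, whose only bounded complete orbit is $0$. By Proposition~\ref{prop:obs}, the orbit is therefore an equilibrium.

The eigenvalues at $0$ are $-8/3$ and $(-11\pm\sqrt{1201})/2$. The characteristic polynomial at $e_\pm$ is $\lambda^3+\frac{41}3\lambda^2+\frac{304}3\lambda+1440$. It has no root on the imaginary axis, because $\frac{41}3\cdot\frac{304}3\ne1440$. All three equilibria are thus hyperbolic, so $\xi$ is unbounded.

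\paragraph{Assumption (A3)}
We use two facts from real algebraic geometry \citep[Sections 11.5 and 2.6]{BCR}. The first is the Milnor--Thom bound: the number of connected components of a real algebraic set is bounded in terms of the ambient dimension and the degrees of its equations. The second is the {\L}ojasiewicz inequality: if $f_1,f_2$ are continuous semialgebraic functions on a compact semialgebraic set and $f_1^{-1}(0)\subset f_2^{-1}(0)$, then $|f_2|^\beta\le C|f_1|$ for some $\beta\ge1$.

Outside $\Sigma$ the map $\mathcal O$ is an immersion, so each point is isolated in its fiber. By Proposition~\ref{prop:obs} and the first fact, there is $K_1$ such that every real fiber has at most $K_1$ points outside $\mathcal Z$. The second fact then gives, for all $x^0,\dots,x^{K_1}\in B$,
\begin{equation}\label{eq:loj}
 \min\Bigl\{\min_{i<j}|x^i-x^j|,\ \min_i\dist(x^i,\mathcal Z)\Bigr\}^\beta\le C\max_{i,j}|\mathcal O(x^i)-\mathcal O(x^j)| .
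\end{equation}

Put $\tau=\eps^{1/(2q+4)}$ and $\varrho=\tau^{1/(3\beta)}$. Let $Y^h$ be the component of $Y$ that corresponds to $h$, and define
\[
 \widehat o_j=\tau^{-j-1}\sum_{i=0}^{j+1}(-1)^i\binom{j+1}iY^h_{t-i\tau}\qquad(0\le j\le q).
\]
On $\Omega_t$, the path $X$ stays within $C\eps^{1/2}$ of $\bar x_s=\phi_{s-t+1}(X_{t-1})$ during $[t-1,t]$. So $Y^h_s-Y^h_{t-1}$ is within $C\eps^{1/2}$ of $\int_{t-1}^sh\cdot\bar x$, whose derivative of order $j+1$ is $o_j(\bar x_s)$. Therefore
\begin{equation}\label{eq:fd}
 |\widehat o-\mathcal O(X_t)|\le C\bigl(\tau+\eps^{1/2}\tau^{-q-1}\bigr)\le C\tau .
\end{equation}

Consider the compact set
\[
 \mathcal A=\bigl\{x\in B:\ \dist(x,\mathcal Z)\ge\varrho,\ |\mathcal O(x)-\widehat o|\le\tau^{1/2}\bigr\}.
\]
Select its lexicographically smallest point, remove the open ball of radius $\varrho$ around that point, and repeat. The selected points are semialgebraic, hence measurable, functions of $\widehat o$. There are at most $K_1$ of them, since otherwise \eqref{eq:loj} would give $\tau^{1/3}\le C\tau^{1/2}$. Let $\mathcal C_t$ consist of these points together with $0$ and $\phi_t(x_0)$.

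We now work on $\Omega_t$. If $\dist(X_t,\mathcal Z)\ge\varrho$, then $X_t\in\mathcal A$ by \eqref{eq:fd}, so $X_t$ is within $\varrho$ of a selected point. Otherwise let $T=(2L)^{-1}\log(1/\varrho)$. If $t\le T$, then \eqref{eq:gronwall} gives
\[
 |X_t-\phi_t(x_0)|\le\varrho^{-1/2}(2+T)\eps^{1/2}\le\varrho .
\]
Suppose $t>T$. The first two coordinates $U$ of $X$ solve a linear equation with additive noise. Its matrix is a block of $\partial a(X_s)$, so it has norm at most $L$. Since $|U_t|<\varrho$, Gronwall's inequality backward in time gives $|U_s|\le2\varrho^{1/2}$ on $[t-T,t]$. The equation for the third coordinate then yields $|X_t|\le C(e^{-bT}+\varrho)$.

In each case, $\dist(X_t,\mathcal C_t)$ is at most a constant times a fixed positive power of $\eps$. By \eqref{eq:omega}, (A3) holds with $K=K_1+2$ and $\alpha$ small enough. \qed

\subsection{One reference point is not enough}
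\begin{proposition}\label{prop:one}
Let $H=(0,0,1)$, $x_0=0$ and $P_0=I$. There are $\varrho_0,p_0>0$ and times $t_\eps=O(\log(1/\eps))$ such that, for small $\eps$, every $\mathcal Y_{t_\eps}$-measurable estimate $Z$ satisfies $P(|X_{t_\eps}-Z|\ge\varrho_0)\ge p_0$.
\end{proposition}

\begin{proof}
Let $\lambda>0$ be the unstable eigenvalue of $\partial a(0)$. Its unit eigenvector $e$ lies in $\{x_3=0\}$. Write $X_0=\eps G_0$, and let $dG=\partial a(0)G\,dt+dV$. Almost surely $e^{-\lambda t}G_t\to\zeta e$, where $\zeta$ is a nondegenerate Gaussian variable. So for some $M\ge1$, the event $\{\sup_te^{-\lambda t}|G_t|\le M,\ |\zeta|\ge2\}$ has positive probability.

On this event, as long as $|X_s|\le2M\eps e^{\lambda s}$, variation of constants gives $|X_t-\eps G_t|\le CM^2\eps^2e^{2\lambda t}$. Choose $\varrho_0$ with $CM^2\varrho_0\le1/2$, and put $t_\eps=\lambda^{-1}\log(\varrho_0/\eps)$. The bound then persists up to $t_\eps$, and $|X_{t_\eps}/\varrho_0-\zeta e|\le1/2+o(1)$. Hence $\dist(X_{t_\eps},\mathcal Z)\ge\varrho_0$ with probability at least $2p_0$, for some $p_0>0$ and all small $\eps$.

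Let $\iota(x)=(-x_1,-x_2,x_3)$. The pairs $(X,Y)$ and $(\iota X,Y)$ have the same law. When $\dist(X_{t_\eps},\mathcal Z)\ge\varrho_0$, at least one of $X_{t_\eps}$ and $\iota X_{t_\eps}$ is at distance $\varrho_0$ or more from $Z$. The claim follows.
\end{proof}

Thus an approximation that concentrates around one point as $\eps\to0$ has a total-variation error bounded away from zero, already on a logarithmic horizon. This holds whatever its order and however it is recentered.

\section{Summary and discussion}
We have shown that the small-noise filter of the Lorenz--63 model has finite-dimensional approximations of every order, for every nonzero linear observation. Taking $N=N'+M$ in \eqref{eq:main} gives an error $O(\eps^{N'})$ uniformly for $t\le\eps^{-M}$. The resets preserve accuracy for three reasons. The coefficients of the log-density are exponentially stable even when the covariance is not bounded. Clustering separates the signal paths into disjoint families. Merging discards only differences that have already decayed.

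The result has limitations. It concerns the algorithm of Section~\ref{sec:alg}, and does not prove stability of the redistribution rule in \citep{KT}. The long-time statement requires a fixed ratio $\sigma/\eps$; for fixed $\sigma$ we have only Remark~\ref{rem:fixed}. The initial law is a nondegenerate Gaussian, and we have not removed the factor $1+t$.

The bounds on $n$, $m$ and $\eps_0$ are not optimized, and the worst-case number of stored polynomials is very large. Forming the lists and evaluating the mean also require static computations in the state space. We report no numerical experiments and make no claim about performance at the noise levels used in \citep{KT}. Finding the smallest sufficient number of branches for each observation pattern is a natural next step.

\appendix
\section{Invariant algebraic curves}
In this appendix the coordinates are $(x,y,z)$. The local computation below is the classical Painlev\'e test for the Lorenz system \citep{TW}.

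\begin{lemma}\label{lem:curve}
The $z$-axis is the only irreducible algebraic curve in $\mathbb C^3$ that is invariant under the Lorenz--63 flow.
\end{lemma}

\begin{proof}
\emph{Step 1: no solution given by convergent Puiseux series in $t$ is unbounded as $t\to0$.}
If $x$ is bounded, then $(y,z)$ solves a linear equation with bounded coefficients and is bounded too. So suppose $x\sim x_1t^{-p}$ with $p>0$ and $x_1\ne0$. From $y=x+\dot x/10$ and $z=28-(y+\dot y)/x$ we obtain
\[
 y\sim-\tfrac p{10}x_1t^{-p-1},\qquad z\sim-\tfrac{p(p+1)}{10}t^{-2}.
\]
The equation $\dot z+bz=xy$ then forces $p=1$ and $x_1^2=-4$. With $Q=x^2-20z$, the system implies
\begin{gather}
 \tfrac d{dt}(e^{bt}Q)=(b-20)e^{bt}x^2,\label{eq:Q}\\
 \ddot x+\tfrac12x^3+11\dot x-\tfrac12xQ-270x=0.\label{eq:x}
\end{gather}
By \eqref{eq:Q}, $Q\sim4(b-20)/t$. Hence the last three terms of \eqref{eq:x} add up to $x_1(29-2b)t^{-2}+o(t^{-2})$. If $x=x_1t^{-1}(1+\beta t^\mu+o(t^\mu))$ with $0<\mu\le1$, the first two terms add up to
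\[
 x_1\beta(\mu-4)(\mu+1)t^{\mu-3}+o(t^{\mu-3}).
\]
So there is no correction with $\mu<1$, and at $\mu=1$ we have $\beta=(29-2b)/6$. The coefficient of $t^{-1}$ in $e^{bt}x^2$ is therefore $-4(2\beta+b)=-\frac43(29+b)\ne0$. This contradicts \eqref{eq:Q}, since $b\ne20$ and the derivative of a Puiseux series has no term in $t^{-1}$.

\emph{Step 2: the flow on an invariant curve.}
Let $\mathcal R$ be the compact Riemann surface of the curve. The functions $x,y,z$ are meromorphic on $\mathcal R$ and generate its function field. The derivation $\mathcal L$ is a meromorphic vector field on $\mathcal R$. It is not identically zero, because $a$ has only three zeros.

Consider a point where $\mathcal L$ does not vanish, so that it has order $1-\kappa$ with $\kappa\ge1$. There is a local coordinate $w$ such that $t=w^\kappa$ satisfies $\mathcal Lt=1$. Then $(x,y,z)$ is a Puiseux solution in $t$, and it is bounded by Step 1. By uniqueness it equals the holomorphic solution through its limit point. Thus $x,y,z$ are functions of $w^\kappa$, which forces $\kappa=1$. We conclude that $\mathcal L$ is holomorphic on $\mathcal R$ and vanishes at every pole of $x$, $y$ and $z$. In particular, it does not increase the order of these poles.

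\emph{Step 3: conclusion.}
Suppose $x$ is not constant. At a pole of $x$, the pole order of $y=x+\mathcal Lx/10$ is at most that of $x$. So $z=28-(y+\mathcal Ly)/x$ is finite there, and so is $xy=\mathcal Lz+bz$. Hence $y$ vanishes at every pole of $x$. At all other points $y$ is finite. Since $\mathcal R$ is compact, $y\equiv0$. Then $z\equiv28$, which contradicts $\mathcal Lz+bz=xy$.

Therefore $x$ is constant, $y=x$ and $x(27-z)=0$. As $z$ cannot also be constant, $x=y=0$.
\end{proof}

\end{document}
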